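\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{The number of edges in $3$-hop spanners of string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{$3$-hop spanner} of a graph $G$ is a spanning subgraph in which the ends of every edge of $G$ are at distance at most three. Chan and Huang showed that the intersection graph of $n$ curves in the plane has a $3$-hop spanner with $O(n\log^3 n)$ edges, and that $O(n\log n)$ edges suffice for axis-parallel rectangles. We determine the correct order of magnitude in both cases. Every intersection graph of $n$ curves has a $3$-hop spanner with $O(n\log n/\log\log n)$ edges. This many edges may be necessary even for straight-line segments, and also for axis-parallel rectangles.
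\end{abstract}

\section{Introduction}

The \emph{intersection graph} of a finite family of sets has one vertex for each set, and two vertices are adjacent if their sets meet. A \emph{string graph} is the intersection graph of a family of curves in the plane. Intersection graphs of convex sets in the plane are string graphs: pick a point in every nonempty pairwise intersection, and replace each set by a curve that stays inside it and visits the points picked for it. A spanning subgraph $H$ of a graph $G$ is a \emph{$t$-hop spanner} of $G$ if the ends of every edge of $G$ are joined in $H$ by a path with at most $t$ edges. Equivalently, passing from $G$ to $H$ multiplies no distance by more than $t$. The \emph{size} of a spanner is its number of edges.

Spanners were introduced by Peleg and Sch\"affer \cite{PS}. Every graph on $n$ vertices has a $3$-hop spanner of size $O(n^{3/2})$, and graphs of girth five show that this is optimal \cite{ADDJS}. Two hops allow no saving at all in a complete bipartite graph, which can be represented by segments or by thin axis-parallel rectangles. For these objects, and for curves, three is therefore the least number of hops for which sparse spanners can be guaranteed.

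Conroy and T\'oth \cite{CT} constructed $3$-hop spanners of size $O(n\log n)$ for fat convex bodies in the plane, and of size $O(n\log^2 n)$ for axis-parallel rectangles. Chan and Huang \cite{CH} lowered the bound for rectangles to $O(n\log n)$. Using separators, they also obtained $3$-hop spanners of size $O(n\log^3 n)$ for all string graphs, and they showed that a larger constant number of hops brings the size very close to linear. For axis-parallel boxes in $\mathbb{R}^d$, Bhore, Chan, Huang, Smorodinsky, and T\'oth \cite{BCHST} proved that the worst-case size of a sparsest $3$-hop spanner is $O(n\log^{d-1}n)$ and $\Omega(n(\log n/\log\log n)^{d-2})$. In the plane, their lower bound is only linear, and we know of no earlier superlinear lower bound for rectangles or for segments.

Here we close these gaps in the plane. Logarithms without a subscript are binary, and $n$ is assumed to be large in asymptotic statements.

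\begin{theorem}
\label{upper}
Every string graph on $n$ vertices has a $3$-hop spanner with $O(n\log n/\log\log n)$ edges.
\end{theorem}

No assumption is made on the number of times two curves intersect. The next theorem shows that the bound cannot be improved even for very simple objects.

\begin{theorem}
\label{lower}
There is a family of $n$ segments in the plane such that every $3$-hop spanner of its intersection graph has $\Omega(n\log n/\log\log n)$ edges. There is also a family of $n$ axis-parallel rectangles with this property.
\end{theorem}

Thus the answer is $\Theta(n\log n/\log\log n)$ for segments, axis-parallel rectangles, convex sets, and arbitrary curves alike.

The proof of Theorem \ref{upper} covers separators by stars and recurses, as was done by Peleg and Sch\"affer \cite{PS} for chordal graphs and by Chan and Huang \cite{CH} for string graphs. We pass to two consecutive breadth-first layers, in the manner of layered tree-decompositions \cite{DMW}. There, a bounded number of stars is enough for each separator, and many separators can be used at once. Separators made of stars have recently been studied in a more general setting by Filtser, Karol, Le, and Lehner \cite{FKLL}; see also \cite{DRSW} for separators in string graphs. We prove the form that we need directly, by adapting the tripod argument of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood \cite{DJMMUW}. The proof of Theorem \ref{lower} uses a digit-reversal configuration of points and rectangles, of a kind familiar from range searching and incidence problems \cite{Chazelle,BCSTT,CHP}. Its rectangles cross each other in abundance, and the new point is that these crossings cannot serve as shared shortcuts.

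\section{Tree-Decompositions}

A \emph{tree-decomposition} of a graph $G$ consists of a tree $T$ and a \emph{bag} $W_x\subseteq V(G)$ for each node $x$ of $T$, subject to two conditions. For every vertex $v$, the nodes whose bags contain $v$ form a nonempty subtree $T_v$. For every edge $uv$, the subtrees $T_u$ and $T_v$ meet. It follows that the bags meeting a fixed connected subgraph of $G$ also form a subtree.

We say that a set $W\subseteq V(G)$ is \emph{$k$-dominated in $G$} if there are at most $k$ vertices of $G$, not necessarily in $W$, such that every element of $W$ is equal or adjacent to one of them. Subsets of $k$-dominated sets are $k$-dominated.

Two standard facts will be needed. The first is Sperner's lemma, in the following form.

\begin{lemma}[Sperner]
\label{sperner}
Color the vertices of a plane triangulation with three colors, so that the three vertices of the outer face get different colors. Then the vertices of some inner face also get three different colors.
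\end{lemma}

The second describes how to cut a tree into light pieces with small boundaries.

\begin{lemma}
\label{tree}
Let $T$ be a tree with nonnegative node weights of total $m>0$, and let $b\geq 2$ be an integer. There is a set $Y$ of at most $2b$ nodes such that every component of $T-Y$ has weight at most $m/b$ and has at most two neighbors in $Y$.
\end{lemma}

\noindent\textbf{Proof.} Root $T$. As long as the remaining tree has weight greater than $m/b$, select a lowest node whose remaining subtree has weight greater than $m/b$, and delete that subtree. Fewer than $b$ nodes are selected, and removing them from $T$ leaves components of weight at most $m/b$. Let $Y$ consist of the selected nodes and the lowest common ancestors of all pairs of them. Then $|Y|\leq 2b$, and $Y$ is closed under taking lowest common ancestors.

Let $C$ be a component of $T-Y$. Apart from the parent of its top node, every neighbor of $C$ is a child of a node of $C$. If there were two such children, their lowest common ancestor would lie both in $C$ and in $Y$, which is impossible. $\hfill\square$

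\section{On the layers of a string graph}

This section contains the topological part of the upper bound. Let $G$ be a connected graph with a fixed vertex $r$. The \emph{layer} $L_i$ is the set of vertices at distance $i$ from $r$. We show that, in a string graph, any two consecutive layers have a tree-decomposition whose bags are dominated by boundedly many vertices.

We use the following well-known description of string graphs; see Lee \cite{Lee}.

\begin{lemma}
\label{regions}
For every string graph $G$, there are a planar graph $\Gamma$ and nonempty sets $R_v\subseteq V(\Gamma)$, $v\in V(G)$, each inducing a connected subgraph, such that distinct vertices $u,v$ are adjacent in $G$ if and only if $R_u\cap R_v\neq\emptyset$.
\end{lemma}

The next lemma is the tripod argument of \cite{DJMMUW}. There, the paths are taken from a spanning tree. Our paths may cross one another, so we give a proof that allows this. If the outer face of a simple plane graph is bounded by a triangle, we call the vertices of the triangle \emph{outer} and all other vertices \emph{inner}.

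\begin{lemma}
\label{tripod}
Let $K$ be a simple plane graph whose outer face is bounded by a triangle $a_1a_2a_3$. For every inner vertex $z$, let $P_z$ be a path in $K$ that starts at $z$ and whose last vertex is its only outer vertex. Call a set of inner vertices \emph{small} if it is covered by at most three of these paths. Then $K$ has a tree-decomposition such that
\begin{enumerate}
\item some bag contains $a_1,a_2,a_3$, and
\item every bag is the union of at most four sets, each of which is small or consists of one outer vertex.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} We use induction on the number of inner vertices. If there are none, one bag suffices. Otherwise, add edges inside the outer triangle until $K$ is a triangulation. This only strengthens the conclusion.

Give color $i$ to $a_i$ and to every inner vertex $z$ for which $P_z$ ends at $a_i$. By Lemma \ref{sperner}, there is an inner face $z_1z_2z_3$ in which $z_i$ has color $i$. At least one $z_i$ is inner, since otherwise this face would fill the outer triangle. Let $X$ be the set of inner vertices lying on the paths $P_{z_i}$, taken over those $z_i$ that are inner. The set $X$ is nonempty and small. It induces a connected subgraph, because the $z_i$ are pairwise adjacent. Moreover, every $a_i$ has a neighbor in $X$. If $z_i$ is inner, this is the penultimate vertex of $P_{z_i}$. If $z_i=a_i$, it is any inner vertex of the face $z_1z_2z_3$.

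Contract $X$ to a vertex $x$, discard loops, and keep one edge from each class of parallel edges. In the resulting plane graph, $x,a_1,a_2,a_3$ span a $K_4$, and every other vertex lies inside one of the three triangles $xa_ia_j$. Let $K_{ij}$ be the subgraph drawn in the closed triangle $xa_ia_j$. It has fewer inner vertices than $K$. For an inner vertex $z$ of $K_{ij}$, stop $P_z$ at its first vertex in $X\cup\{a_1,a_2,a_3\}$. After the contraction, this is a path in $K_{ij}$ that ends at $x$, $a_i$, or $a_j$. Hence the induction hypothesis applies to $K_{ij}$. Every set that is small with respect to the shortened paths is small in $K$.

In each of the three tree-decompositions obtained, replace $x$ by $X$ wherever it occurs. Create a new bag $X\cup\{a_1,a_2,a_3\}$. For each $i<j$, join it to a bag of the decomposition of $K_{ij}$ that contains $X\cup\{a_i,a_j\}$. Every edge of $K$ either has both ends in the new bag, or corresponds to an edge of some $K_{ij}$. Every vertex that occurs in more than one of the three decompositions belongs to the new bag, and to each adjacent bag whose decomposition it occurs in. Thus we have a tree-decomposition of $K$, and it satisfies both conditions. $\hfill\square$

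\begin{lemma}
\label{layers}
Let $G$ be a connected string graph with layers $L_0,L_1,\ldots$. For every $i\geq 0$, the graph $G[L_i\cup L_{i+1}]$ has a tree-decomposition in which every bag is $48$-dominated in $G$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{layers}.} Take $\Gamma$ and the sets $R_v$ from Lemma \ref{regions}, and delete the vertices of $\Gamma$ that belong to no $R_v$. Fix a vertex $\rho\in R_r$, where $L_0=\{r\}$.

For each vertex $z$ of $\Gamma$, choose $v$ with $z\in R_v$, and choose a shortest path $\pi_z$ from $v$ to $r$ in $G$. The union of the sets $R_c$ over the vertices $c$ of $\pi_z$ induces a connected subgraph of $\Gamma$ containing $z$ and $\rho$. Let $Q_z$ be a path from $z$ to $\rho$ in this subgraph.

Draw $\Gamma$ with $\rho$ on the outer face, and add two new vertices that form with $\rho$ a triangle enclosing the rest of $\Gamma$. Apply Lemma \ref{tripod} with $P_z=Q_z$ for $z\neq\rho$, and then remove the two new vertices from all bags. We get a tree-decomposition of $\Gamma$ in which every bag $B_x$ is covered by at most $12$ of the paths $Q_z$. On the same tree, define
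$$W_x=\{v\in L_i\cup L_{i+1} : R_v\cap B_x\neq\emptyset\}.$$
Each $R_v$ is connected, and the sets belonging to adjacent vertices intersect. Therefore the bags $W_x$ form a tree-decomposition of $G[L_i\cup L_{i+1}]$.

Let $v\in W_x$. Then $R_v$ meets one of the at most $12$ paths $Q_z$ covering $B_x$, so it meets $R_c$ for some vertex $c$ of the corresponding path $\pi_z$. This vertex $c$ is equal or adjacent to $v$, and hence
$$c\in L_{i-1}\cup L_i\cup L_{i+1}\cup L_{i+2},$$
where $L_{-1}=\emptyset$. A shortest path to $r$ has at most one vertex in each layer. Thus at most $12\cdot 4=48$ vertices $c$ are needed to dominate $W_x$. $\hfill\square$

\section{String Graphs}

We now turn Lemma \ref{layers} into a spanner. Say that a set $F\subseteq E(G)$ \emph{serves} an edge $uv$ of $G$ if $F$ contains a path from $u$ to $v$ with at most three edges. The main step involves no geometry.

\begin{theorem}
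\label{dominated}
Let $G$ be a graph, and let $U$ be a set of $m\geq 1$ of its vertices. Suppose that $G[U]$ has a tree-decomposition whose bags are $k$-dominated in $G$. Then, for every integer $b\geq 2$, some set $F\subseteq E(G)$ with
$$|F|\leq 2(k+1)bm+2km\log_b m$$
serves all edges of $G[U]$.
\end{theorem}

The idea is to remove up to $2b$ bags at once. A removed vertex pays for all of these bags, but it does so only once. A surviving vertex pays for only two of them, and it survives at most $\log_b m$ rounds. Branching of polylogarithmic degree is a standard way to save a factor of $\log\log n$; see, for instance, \cite{CHP}.

\medskip

\noindent\textbf{Proof of Theorem \ref{dominated}.} We first describe two operations. Let $W$ be a bag, dominated by $c_1,\ldots,c_k$, with repetitions allowed. Partition $W$ into possibly empty classes $S_1,\ldots,S_k$ so that each element of $S_j$ is equal or adjacent to $c_j$.

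To \emph{prepare} $W$, we put into $F$ the edge $uc_j$ for every $j$ and every $u\in S_j\setminus\{c_j\}$. This uses at most $|W|$ edges. To \emph{link} a vertex $v$ to $W$, we put into $F$ one edge from $v$ to each class $S_j$ in which $v$ has a neighbor. This uses at most $k$ edges.

\begin{observation}
\label{link}
If $W$ has been prepared and $v$ has been linked to $W$, then $F$ serves every edge $vu$ with $u\in W$.
\end{observation}

\noindent Indeed, suppose that $u\in S_j$, and let $vu'$ be the edge chosen from $v$ to $S_j$. After consecutive repetitions are omitted, the sequence $v,u',c_j,u$ is a walk in $F$ with at most three edges.

\medskip

We proceed by induction on $m$. Let $T$ be the tree of the decomposition. Assign each $v\in U$ to one node of $T_v$, and let the weight of a node be the number of vertices assigned to it. Choose $Y$ as in Lemma \ref{tree}, and put
$$S=\bigcup_{y\in Y}W_y.$$
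If $v\in U\setminus S$, then $T_v$ lies in a single component of $T-Y$. For each such component $C$, let $U_C$ be the set of vertices $v$ with $T_v\subseteq C$. The sets $U_C$ partition $U\setminus S$, no edge joins two different ones, and $m_C=|U_C|\leq m/b$.

Prepare $W_y$ for every $y\in Y$, at a total cost of at most $2b|S|$ edges. The edges of $G[U]$ are of three kinds.

\medskip

\noindent\emph{Case 1. Both ends lie in $S$.} Link every vertex of $S$ to every bag $W_y$ with $y\in Y$. This costs at most $2bk|S|$ edges, and by Observation \ref{link} it serves all edges of this kind.

\medskip

\noindent\emph{Case 2. Exactly one end lies in $S$.} Link every $v\in U_C$ to the bags of the at most two neighbors of $C$ in $Y$. Over all $C$, this costs at most $2k(m-|S|)$ edges. Suppose that $v\in U_C$ is adjacent to $u\in S$. The subtree $T_u$ meets $C$, since it meets $T_v$, and it also contains a node of $Y$. Being connected, it contains a neighbor $y\in Y$ of $C$. Thus $u\in W_y$, and the edge $vu$ is served.

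\medskip

\noindent\emph{Case 3. Both ends lie in the same set $U_C$.} Intersecting all bags with $U_C$ gives a tree-decomposition of $G[U_C]$ whose bags are $k$-dominated in $G$. For each nonempty $U_C$, we have $m_C<m$ and $\log_b m_C\leq\log_b m-1$. By induction, the edges of $G[U_C]$ are served by a set of at most
$$2(k+1)bm_C+2km_C(\log_b m-1)$$
edges, which we add to $F$. When $m<b$, all the sets $U_C$ are empty, so this also covers the base of the induction.

\medskip

Since the numbers $m_C$ add up to $m-|S|$, we conclude that
\begin{align*}
|F| &\leq 2(k+1)b|S|+2k(m-|S|)+(m-|S|)\bigl(2(k+1)b+2k(\log_b m-1)\bigr)\\
&=2(k+1)bm+2k(m-|S|)\log_b m,
\end{align*}
which is at most the claimed bound. $\hfill\square$

\medskip

\noindent\textbf{Proof of Theorem \ref{upper}.} Let $G$ be a string graph on $n$ vertices, and put $b=\lceil\sqrt{\log n}\,\rceil$. In each component of $G$, fix a root and form the sets $U_i=L_i\cup L_{i+1}$ for $i\geq 0$. Every edge of $G$ has both ends in one of these sets, and every vertex belongs to at most two of them.

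By Lemma \ref{layers}, we may apply Theorem \ref{dominated} with $k=48$ to each nonempty $U_i$. The union of the resulting edge sets serves every edge of $G$. Its size is at most
$$2n\,(98b+96\log_b n)=O\left(n\sqrt{\log n}+\frac{n\log n}{\log\log n}\right)=O\left(\frac{n\log n}{\log\log n}\right).$$
$\hfill\square$

\section{Segments and Rectangles}

It remains to establish Theorem \ref{lower}. We first prove a lower bound for a class of abstract graphs, and then represent two members of the class in the plane.

Fix an integer $q\geq 2$. A \emph{word} is an element $a=(a_1,\ldots,a_q)$ of $\{0,1,\ldots,q-1\}^q$. A \emph{line of direction $i$} is a set of $q$ words obtained by fixing all coordinates except the $i$th. If $\ell$ is such a line and $h\neq i$, we write $\ell_h$ for the common $h$th coordinate of its words. There are $q^q$ words and $q\cdot q^{q-1}=q^q$ lines. Two distinct lines share at most one word. An \emph{incidence} is a pair $(a,\ell)$ with $a\in\ell$, and there are $q^{q+1}$ incidences.

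For directions $i$ and $j$, let $I(i,j)$ be the set of integers between $i$ and $j$, including both. Call a graph \emph{admissible} if its vertices are the words and the lines, and it has the following properties.
\begin{enumerate}
\item No two words are adjacent.
\item A word $a$ is adjacent to a line $\ell$ if and only if $a\in\ell$.
\item If lines $\ell$ and $\ell'$ of directions $i$ and $j$ are adjacent, then $\ell_h=\ell'_h$ for every $h\notin I(i,j)$.
\end{enumerate}
By the third property, adjacent lines have different directions.

\begin{lemma}
\label{charge}
Every $3$-hop spanner of an admissible graph has at least $q^{q+1}/4$ edges.
\end{lemma}

\noindent\textbf{Proof.} Let $H$ be a $3$-hop spanner. We charge each incidence to an edge of $H$ so that no edge is charged more than four times.

For an ordered pair $(\ell,w)$ of adjacent lines, where $\ell$ has direction $i$, let $p(\ell,w)$ be the unique word of $\ell$ whose $i$th coordinate is $w_i$. This is well defined because the direction of $w$ is not $i$.

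Consider an incidence $(a,\ell)$, and let $i$ be the direction of $\ell$. If $a\ell\in E(H)$, charge the incidence to this edge. Edges between a word and a line will receive no other charge.

Otherwise, fix a path in $H$ from $a$ to $\ell$ with two or three edges, and let $w$ be the vertex preceding $\ell$. The second vertex of the path is a line $\ell'\neq\ell$ containing $a$, so its direction $j$ differs from $i$. If the path has two edges, then $w=\ell'$. If it has three, then $w$ is not a word, since $a$ is the only word in $\ell\cap\ell'$. In either case $w$ is a line, and its direction $s$ differs from $i$. We distinguish two cases.

\medskip

\noindent\emph{Case 1. $w_i=a_i$.} Then $a=p(\ell,w)$, so the ordered pair $(\ell,w)$ determines the incidence $(a,\ell)$. Charge the incidence to the edge $\ell w$.

\medskip

\noindent\emph{Case 2. $w_i\neq a_i$.} Here $w$ does not contain $a$, so the path is $a,\ell',w,\ell$, and $i,j,s$ are distinct. The adjacent lines $\ell'$ and $w$ differ in coordinate $i$, because $\ell'_i=a_i$. By property 3, the index $i$ lies strictly between $j$ and $s$. Consequently, $j\notin I(i,s)$. Applying property 3 to $\ell$ and $w$, we obtain
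\begin{equation}
\label{agree}
w_h=a_h\qquad\mbox{for all } h\notin I(i,s).
\end{equation}
In particular, $w_j=a_j$, which means that $a=p(\ell',w)$. Furthermore, (\ref{agree}) and $w_i\neq a_i$ show that, among the indices $h\neq s$ with $w_h\neq a_h$, the index $i$ is the unique one farthest from $s$. Thus the ordered pair $(\ell',w)$ determines first $a$, then $i$, and hence $\ell$. Charge the incidence to the edge $\ell'w$.

\medskip

An edge between two lines gives two ordered pairs, and each of them accounts for at most one incidence in each case. So no edge is charged more than four times, and $q^{q+1}\leq 4|E(H)|$. $\hfill\square$

\begin{lemma}
\label{represent}
For every $q\geq 2$, some admissible graph is an intersection graph of segments, and some admissible graph is an intersection graph of axis-parallel rectangles.
\end{lemma}

\noindent\textbf{Proof.} Map each word $a$ to the point
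$$\varphi(a)=\left(\sum_{h=1}^q a_hq^{q-h},\ \sum_{h=1}^q a_hq^{h-1}\right).$$
In base $q$, the first coordinate has digits $a_1,\ldots,a_q$, starting with the most significant, and the second has the same digits in reverse order. The map $\varphi$ is injective and is given by a linear formula, so the words of a line $\ell$ are mapped to $q$ collinear points. Let $\sigma(\ell)$ be the smallest segment containing these points, and let $R(\ell)$ be the smallest closed axis-parallel rectangle containing them.

Suppose that $\ell$ has direction $i$, and let $(x,y)$ be an integer point of $R(\ell)$. The $q$-digit integers with prescribed leading digits form an interval. It follows that
\begin{equation}
\label{digits}
x \mbox{ has leading digits } \ell_1,\ldots,\ell_{i-1},\qquad y \mbox{ has leading digits } \ell_q,\ldots,\ell_{i+1}.
\end{equation}
Hence $\varphi(a)\in R(\ell)$ holds only if $a\in\ell$. Conversely, if $a\in\ell$, then $\varphi(a)\in\sigma(\ell)\subseteq R(\ell)$.

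Now let $\ell$ and $\ell'$ have directions $i\leq j$, and suppose that $R(\ell)$ and $R(\ell')$ meet. Their corners are integer points, so they share an integer point $(x,y)$. By (\ref{digits}), the digits of $x$ give $\ell_h=\ell'_h$ for $h<i$, and the digits of $y$ give $\ell_h=\ell'_h$ for $h>j$. The same conclusion follows if $\sigma(\ell)$ and $\sigma(\ell')$ meet.

For the first family, represent each line $\ell$ by $\sigma(\ell)$ and each word $a$ by a horizontal segment of length $1/2$ centered at $\varphi(a)$. For the second, represent $\ell$ by $R(\ell)$ and $a$ by an axis-parallel square of side $1/2$ centered at $\varphi(a)$. The objects representing words are pairwise disjoint. The object representing $a$ misses every rectangle with integer corners that does not contain $\varphi(a)$. Therefore both intersection graphs are admissible. $\hfill\square$

\medskip

\noindent\textbf{Proof of Theorem \ref{lower}.} Let $q$ be the largest integer with $2q^q\leq n$. Since $2(q+1)^{q+1}>n$, we have $q=\Omega(\log n/\log\log n)$. Take either of the two families from Lemma \ref{represent}. It has $2q^q$ members. Place
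$$\left\lfloor\frac{n}{2q^q}\right\rfloor\geq\frac{n}{4q^q}$$
translates of it far apart, and add isolated objects to bring the total to $n$. A $3$-hop spanner of the whole intersection graph restricts to a $3$-hop spanner of each translate. By Lemma \ref{charge}, its number of edges is at least
$$\frac{n}{4q^q}\cdot\frac{q^{q+1}}{4}=\frac{nq}{16}=\Omega\left(\frac{n\log n}{\log\log n}\right).$$
$\hfill\square$

\end{document}
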